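\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\PL}{\mathcal{P}_{\Lambda,n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Sharp bounds for singular oscillatory integrals]{Sharp constants and a M\"untz condition for singular oscillatory integrals on $\re^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 26D05, 41A17}

\begin{abstract}
Let $P$ be a real polynomial on $\re^n$ whose nonconstant homogeneous components have degrees $\lambda_1,\dots,\lambda_N$, and let $\Omega$ have mean zero on $S^{n-1}$. We show that the truncated integrals of $e^{iP(x)}\Omega(x/|x|)|x|^{-n}$ are bounded by
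\[
\min\Big\{2\|\Omega\|_1\sum_j\frac1{\lambda_j},\ \big\|\max(|\Omega|,|\Omega(-\,\cdot)|)\big\|_1\log N\Big\}+C_\Omega ,
\]
under a condition on $\Omega\in L^1$ which is also necessary. Neither leading constant can be lowered. The supremum over all phases of degree at most $d$ is $2\log d+O(1)$ for the kernel $1/x$, and it is asymptotic to $\|\Omega\|_1\log d$ for every admissible even or odd $\Omega$. This sharpens a theorem of Papadimitrakis and Parissis.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a set of $N\ge1$ positive integers. We write $\PL$ for the space of real polynomials $P=P(0)+\sum_{\lambda\in\Lambda}P_\lambda$ on $\re^n$, where $P_\lambda$ is homogeneous of degree $\lambda$. Let $K(x)=\Omega(x/|x|)/|x|^n$, where $\Omega\in L^1(S^{n-1})$ has mean zero, and put
\[
I_{\epsilon,R}(P)=\int_{\epsilon<|x|<R}e^{iP(x)}K(x)\,dx,\qquad I_n(P)=\limsup_{\epsilon\to0,\ R\to\infty}|I_{\epsilon,R}(P)|.
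\]
Thus $I_n(P)$ is the modulus of the principal value whenever the latter exists. We are interested in $M_\Lambda=\sup_{P\in\PL}I_n(P)$, which we call $M_d$ when $\Lambda=\{1,\dots,d\}$.

The finiteness of $M_d$ is due to Stein and Wainger \cite{SW} for $n=1$ and to Stein \cite{S} for bounded $\Omega$. Parissis \cite{P} showed that $M_d$ is comparable to $\log d$ when $n=1$. Papadimitrakis and Parissis \cite{PP} then proved, for all $n$ and $d\geq2$, that
\begin{equation}\label{e.PP}
M_d\le c\log d\,(\|\Omega\|_{L\log L(S^{n-1})}+1).
\end{equation}
Bounds of order $\log d$ were later obtained for $\Omega$ in the Hardy space $H^1(S^{n-1})$ by Al-Qassem, Cheng, Fukui and Pan \cite{ACFP}, and in \cite{ACP} for kernels with rough radial factors, which we do not consider. In another direction, Guo \cite{G} found one dimensional bounds that depend only on the number of monomials of the phase; see \cite{MWW} for operators with rough kernels.

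We show that $\log d$ can be replaced by the M\"untz sum of $\Lambda$, and we find the best constants and the largest class of kernels. Set
\[
\sigma(\Lambda)=\sum_{\lambda\in\Lambda}\frac1\lambda,\qquad \Omega^*(x')=\max(|\Omega(x')|,|\Omega(-x')|),
\]
\[
[\Omega]=\sup_H\frac1{\deg H}\bigg|\int_{S^{n-1}}\Omega(x')\log H(x')\,dx'\bigg|,
\]
where $H$ runs over the nonconstant homogeneous polynomials that are positive on $S^{n-1}$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for all $n\ge1$, $P\in\PL$ and $0<\epsilon<R$,
\[
|I_{\epsilon,R}(P)|\le\min\big\{2\sigma(\Lambda)\|\Omega\|_1,\ \|\Omega^*\|_1\log N\big\}+c\|\Omega\|_1+2[\Omega].
\]
\end{theorem}

\begin{remark}
If $H$ is as above and has degree $k$, the substitution $s=H(x')r^k$ in polar coordinates gives $I_n(H)=\frac1k|\int\Omega\log H|$. So the condition $[\Omega]<\infty$ is necessary for a bound depending only on $N$ and $\Omega$, already when $N=1$.
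\end{remark}

The next statement compares this condition with the usual ones. We write $\Omega_e$ for the even part of $\Omega$, and use the atomic norm on $H^1(S^{n-1})$.

\begin{proposition}\label{kernels}
We have
\[
[\Omega]\le c(\|\Omega\|_{L\log L}+1)\qquad\text{and}\qquad[\Omega]\le c\log(n+1)\|\Omega_e\|_{H^1}.
\]
If $n=2$, then also $[\Omega]\le\|\widehat K\|_\infty$.
\end{proposition}

Hence Theorem \ref{main} contains \eqref{e.PP} and its $H^1$ version, and only an $L^1$ norm multiplies the logarithm. In the plane, boundedness for linear phases is all that has to be assumed. The leading terms are optimal in the following sense.

\begin{theorem}\label{sharp}
\textup{(i)} Let $n=1$ and $K(x)=1/x$. Then
\[
M_d=2\log d+O(1),\qquad \sup_{\#\Lambda=N}M_\Lambda=2\log N+O(1),
\]
and $M_\Lambda=4\sigma(\Lambda)+O(1)$ uniformly over all sets $\Lambda$ of odd integers.

\textup{(ii)} Let $n\ge2$ and $[\Omega]<\infty$. For every hemisphere $\Sigma$,
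\[
2\int_\Sigma|\Omega|\le\liminf_{d\to\infty}\frac{M_d}{\log d}\le\limsup_{d\to\infty}\frac{M_d}{\log d}\le\|\Omega^*\|_1 .
\]
In particular, $M_d/\log d\to\|\Omega\|_1$ whenever $|\Omega|$ is even.

\textup{(iii)} If $n\geq 2$, $[\Omega]<\infty$ and $\Omega$ vanishes outside a hemisphere, then $M_\Lambda/\sigma(\Lambda)\to2\|\Omega\|_1$ as $\sigma(\Lambda)\to\infty$.
\end{theorem}

It follows that, for $n\ge2$, an infinite set of degrees gives uniformly bounded integrals for every bounded $\Omega$ if and only if it satisfies the M\"untz condition $\sum1/\lambda<\infty$. For a general $\Omega$ the two ends of (ii) may differ. For the best $\Sigma$ they differ by a factor of at most $2$, and we do not determine the exact coefficient in that case.

As in \cite{PP}, the proof rests on the logarithmic measure of a sublevel set. We use the variable $t=\log r$, in which this is Lebesgue measure. For a finite set $\Gamma\subset(0,\infty)$, let $V(\Gamma)$ be the space of real sums $g(t)=\sum_{\lambda\in\Gamma}g_\lambda e^{\lambda t}$. If $g\neq0$, let $\tau$ be the first point at which $|g|=1$. Let $Z(t)$ be one plus the number of distinct zeros of $g$ in $(\tau,t]$, so that $Z(t)=1$ for $t\le\tau$. Define
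\[
E(g)=\{t\ge0:\ |g(t)|\le Z(t)^4\}.
\]

\begin{lemma}[The sharp logarithmic measure lemma]\label{log}
Let $g\in V(\Lambda)$ with $\max_\lambda|g_\lambda|=1$, and let $\tilde g(t)=\sum(-1)^\lambda g_\lambda e^{\lambda t}$. Then
\begin{align}
|E(g)|&\le2\sigma(\Lambda)+c,\label{e.a}\\
|E(g)|+|E(\tilde g)|&\le2\log N+c.\label{e.b}
\end{align}
\end{lemma}

The lemma of \cite{PP} has a fixed level. It is applied once for each dyadic block of degrees, and a constant is lost each time. Here the level rises with the number of oscillations that have occurred, so one application suffices.

Several known ideas enter the proof. Lagrange interpolation at points of the sublevel set is used as in \cite{PP}, where it is traced to Vinogradov. The comparison of a measurable set with an interval through Chebyshev polynomials comes from the Remez inequality of Borwein and Erd\'elyi \cite{BE}. On an interval we use the product of Fuchs \cite{F} and a duality argument in the manner of Luxemburg and Korevaar \cite{LK}. For \eqref{e.b} we adapt Carleman's differential inequality \cite{C}.

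Section \ref{s.prelim} collects facts about exponential sums, and Lemma \ref{log} is proved in Section \ref{s.log}. Theorem \ref{main} and Proposition \ref{kernels} are proved in Section \ref{s.proof}, and Theorem \ref{sharp} in Section \ref{s.sharp}.

\begin{notation}
Constants denoted by $c$ are positive and absolute, and need not be the same at each occurrence. We abbreviate $\sigma(\Lambda)$ to $\sigma$. Surface measure is $dx'$; on $S^0$ it is counting measure.
\end{notation}

\section{Preliminary results}\label{s.prelim}
Let $\Gamma=\{\lambda_1<\dots<\lambda_p\}\subset(0,\infty)$. By Descartes' rule of signs, a nonzero element of $V(\Gamma)$ has at most $p-1$ real zeros, and if it has $p-1$ then its coefficients are nonzero and alternate in sign. In this section zeros are counted with multiplicity.

Given nodes $\bt=(t_1<\dots<t_p)$, let $L_j\in V(\Gamma)$ satisfy $L_j(t_i)=\delta_{ij}$, and put $\ell_{\lambda,j}(\bt)=|(L_j)_\lambda|$. To the left of $t_1$ the sign of $L_j$ is $(-1)^{j-1}$, so $(L_j)_{\lambda_k}$ has sign $(-1)^{j+k}$. Consequently, if $g,T\in V(\Gamma)$, $|g(t_j)|\le w_j$ and $T(t_j)=(-1)^jw_j$ for all $j$, then
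\begin{equation}\label{e.lag}
|g_\lambda|\le\sum_jw_j\ell_{\lambda,j}(\bt)=|T_\lambda|,\qquad |g|\le|T|\ \text{ on }(-\infty,t_1].
\end{equation}

\begin{lemma}\label{spread}
Fix $j$. If two systems of nodes satisfy $|t_i-t_j|\ge|s_i-s_j|$ for all $i$, then $e^{\lambda t_j}\ell_{\lambda,j}(\bt)\le e^{\lambda s_j}\ell_{\lambda,j}(\bs)$ for all $\lambda\in\Gamma$.
\end{lemma}
\begin{proof}
Each side is invariant under translation of its nodes, so we may take $t_j=s_j$. Differentiating the interpolation conditions gives $\partial L_j/\partial t_i=-L_j'(t_i)L_i$ for $i\ne j$. The sign of $L_j'(t_i)$ is $(-1)^{i+j}$ for $i>j$ and the opposite for $i<j$. Hence $\ell_{\lambda,j}$ decreases when $t_i$ moves away from $t_j$. Now move the nodes linearly from $\bs$ to $\bt$.
\end{proof}

\begin{lemma}\label{tail}
Let $T\in V(\Gamma)$ have exactly $p-1$ real zeros. Let $0\le m<p$, $\mu=\lambda_{m+1}$ and $t\le y$. If $T$ has no zeros in $(-\infty,t)$ and at least $m$ zeros in $[t,y]$, then
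\[
|T(t)|\le|T_\mu|\,e^{\mu y}\prod_{i\le m}\Big(\frac\mu{\lambda_i}-1\Big).
\]
\end{lemma}
\begin{proof}
The case $p=1$ is trivial. Otherwise let $z$ be the first zero of $T$, and let
\[
T^\flat(u)=T(u)-T'(u)/\lambda_1=-\lambda_1^{-1}e^{\lambda_1u}\big(e^{-\lambda_1u}T(u)\big)'.
\]
This belongs to $V(\Gamma\setminus\{\lambda_1\})$. By Rolle's theorem it has $p-2$ zeros in $[z,\infty)$, and hence no others. So $e^{-\lambda_1u}T(u)$ passes monotonically from $T_{\lambda_1}$ to $0$ on $(-\infty,z]$, which settles the case $m=0$.

If $m\ge1$, then $T^\flat$ has at least $m-1$ zeros in $[z,y]$, and $T^\flat_\mu=(1-\mu/\lambda_1)T_\mu$. By induction on $m$, the asserted bound holds for $|T^\flat|$ on $[t,z]$. It remains to observe that $T(t)=\int_t^z\lambda_1e^{\lambda_1(t-u)}T^\flat(u)\,du$.
\end{proof}

\begin{lemma}\label{cheb}
Let $w$ be positive and continuous on $[a,b]$, and let $0\le m<p$. There are $T\in V(\Gamma)$, vanishing to order $m$ at $a$, and points $s_{m+1}<\dots<s_p$ in $[a,b]$, such that $|T|\le w$ on $[a,b]$ and $T(s_j)=(-1)^jw(s_j)$. This $T$ has exactly $p-1$ real zeros, all in $[a,b]$.
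\end{lemma}
\begin{proof}
The quotients $T/w$, with $T$ vanishing to order at least $m$ at $a$, form a Chebyshev space of dimension $p-m$ on $[a+\delta,b]$. By the alternation theorem \cite[Chapter 3]{BEb}, it has an element of norm one that takes the values $\pm1$ alternately at $p-m$ points. Let $\delta\to0$ and pass to a convergent subsequence. The points remain distinct by equicontinuity. The limit has $m$ zeros at $a$ and $p-m-1$ zeros between the points $s_j$.
\end{proof}

We return to our set $\Lambda$ of integers. For $\Gamma\subset\Lambda$ define
\[
B_\Gamma(z)=\prod_{\lambda\in\Gamma}\frac{\lambda-z}{\lambda+z}\,e^{2z/\lambda},\qquad G_\Gamma(z)=B_\Gamma(z)e^{-\sqrt{1+z}},
\]
and for $\xi>0$ define
\[
S(\xi)=\sum_{\lambda\in\Lambda}\frac1\lambda\,\frac{2\xi^2}{\lambda^2+\xi^2},\qquad v(\xi)=S(\xi)-\frac1{2\sqrt\xi}.
\]
The function $v$ is an increasing bijection of $(0,\infty)$ onto $(-\infty,2\sigma)$. We denote its inverse by $\xi(s)$.

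\begin{lemma}\label{kernel}
For every $\Gamma\subset\Lambda$ there is a function $\gamma_\Gamma$ such that
\[
\int_{-\infty}^{2\sigma}\gamma_\Gamma(s)e^{\mu s}ds=G_\Gamma(\mu)\quad(\mu>0),\qquad\int_{-\infty}^{2\sigma}|\gamma_\Gamma(s)|(1+\xi(s))^{16}ds\le c.
\]
\end{lemma}
\begin{proof}
Let $x=\Rea z$. If $x\ge0$, then $|\frac{\lambda-z}{\lambda+z}|^2=\frac{1-q}{1+q}\le e^{-2q}$ with $q=2\lambda x/(\lambda^2+|z|^2)$. Therefore
\begin{equation}\label{e.G}
|G_\Gamma(z)|\le\exp\big(xS(|z|)-\sqrt{|z|/2}\big),\qquad x\ge0.
\end{equation}
If $-\frac12\le x\le0$, the factor of $B_\Gamma$ with index $\lambda$ has modulus at most $e^{c/\lambda^3}$, so $|G_\Gamma(z)|\le ce^{-\sqrt{|z|/2}}$. Set
\[
\gamma_\Gamma(s)=\frac1{2\pi i}\int_{\Rea z=a}G_\Gamma(z)e^{-sz}dz,
\]
which is independent of $a\ge-\frac12$. Letting $a\to\infty$ shows that $\gamma_\Gamma(s)=0$ for $s>2\sigma$. Taking $a=-\frac12$ gives $|\gamma_\Gamma(s)|\le ce^{s/2}$. The first assertion now follows by Fourier inversion. Since $v(1)\le c$, the part $s\le v(1)$ of the second integral is bounded.

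Let $s=v(\xi)$ with $\xi\ge1$. Integrate along the imaginary axis, with $[-i\xi,i\xi]$ replaced by the right half of the circle $|z|=\xi$. On this half circle, \eqref{e.G} bounds the integrand by $\exp(\frac12\sqrt\xi-\sqrt{\xi/2})$. Thus $|\gamma_\Gamma(v(\xi))|\le c\xi e^{-\sqrt\xi/5}$. Finally $v'(\xi)\le1+\sum_\lambda2/(\lambda^2+\xi^2)\le c$, and the substitution $s=v(\xi)$ finishes the proof.
\end{proof}

\begin{lemma}\label{lower}
\textup{(i)} For $\lambda\in\Lambda$ we have $|B_{\Lambda\setminus\{\lambda\}}(\lambda)|\ge|G_{\Lambda\setminus\{\lambda\}}(\lambda)|\ge e^{-c\lambda}$.

\textup{(ii)} If $\xi$ exceeds an absolute constant, there is a noninteger $\mu\in[\xi^2,\xi^3]$ such that
\[
|G_\Lambda(\mu)|\ge\Pi(\mu)\,e^{\mu v(\xi)+\xi},\qquad\text{where }\ \Pi(\mu)=\prod_{\lambda\in\Lambda,\ \lambda<\mu}\Big(\frac\mu\lambda-1\Big).
\]
\end{lemma}
\begin{proof}
(i) A factor of $B_{\Lambda\setminus\{\lambda\}}(\lambda)$ with index $k>2\lambda$ is at least $e^{-c\lambda^3/k^3}$. A factor with index $k\le2\lambda$ has modulus at least $|k-\lambda|/(3\lambda)$, a number less than $1$. So the product has modulus at least $e^{-c\lambda}\lambda!\,(\lambda-1)!\,(3\lambda)^{1-2\lambda}$, and (i) follows.

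(ii) We have
\[
\Psi(\mu):=\frac1\mu\log\frac{|B_\Lambda(\mu)|}{\Pi(\mu)}=\sum_{\lambda\in\Lambda}\frac{\psi(\mu/\lambda)}\lambda,\qquad
\psi(u)=\begin{cases}2-\frac1u\log\frac{1+u}{1-u},&u<1,\\[2pt] 2-\frac1u\log(1+u),&u>1.\end{cases}
\]
On $(0,1)$ the function $\psi(u)=-2\sum_{k\ge1}u^{2k}/(2k+1)$ is negative, and $\int_0^1\psi(u)u^{-2}du=-1$. On $(1,\infty)$ it is increasing and at least $2-\log2$.

We average against the probability measure $d\nu=\xi^2\mu^{-2}d\mu$ on $[\xi^2,\infty)$. The mean of $\psi(\mu/\lambda)$ is at least $2-\lambda\xi^{-2}\log(1+\xi^2)$ if $\lambda<\xi$, and at least $1$ if $\xi\le\lambda<\xi^2$. If $\lambda\ge\xi^2$, it equals
\[
\frac{\xi^2}\lambda\int_{\xi^2/\lambda}^\infty\psi(u)\frac{du}{u^2}\ge(1-\log2)\frac{\xi^2}\lambda\ge\frac{2\xi^2}{\lambda^2+\xi^2}.
\]
Hence $\int\Psi\,d\nu\ge S(\xi)-c\xi^{-1}\log\xi$. Since $\Psi(\mu)\le2+2\log\mu$, the range $\mu>\xi^3$ contributes at most $c\xi^{-1}\log\xi$. As $S(\xi)\geq0$ and $\frac12\le\nu([\xi^2,\xi^3])\le1$, some noninteger $\mu\in[\xi^2,\xi^3]$ satisfies $\Psi(\mu)\ge S(\xi)-c\xi^{-1}\log\xi$. For this $\mu$ and large $\xi$,
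\[
\log\frac{|G_\Lambda(\mu)|}{\Pi(\mu)}=\mu\Psi(\mu)-\sqrt{1+\mu}\ge\mu v(\xi)+\mu\Big(\frac1{2\sqrt\xi}-\frac{c\log\xi}\xi\Big)\ge\mu v(\xi)+\xi.\qedhere
\]
\end{proof}

\section{The sharp logarithmic measure lemma}\label{s.log}
The function $Z$ is nondecreasing and right continuous, and $1\le Z\le N$. In particular $E=E(g)$ is compact.

\begin{proof}[Proof of \eqref{e.a}]
We will choose large absolute constants $\xi_0$ and $A$, in this order. Suppose that $|E|>2\sigma+A$. For $-A\le s\le2\sigma$, let $t(s)$ be the largest $t\geq0$ with $|E\cap[0,t]|=s+A$. This function is right continuous, and
\begin{equation}\label{e.ts}
t(s)\in E,\qquad t(s)\ge s+A,\qquad t(s)-t(s')\ge s-s'\quad(s\ge s').
\end{equation}
The weight $w(s)=\min(\xi_0+\xi(s),N)^{16}$ extends continuously to $s=2\sigma$. By Lemma \ref{kernel}, $\int|\gamma_\Gamma|w\le c\xi_0^{16}$. Call $s\in[-A,2\sigma]$ \emph{bad} if $Z(t(s))^4>w(s)$. If $s$ is not bad, then $|g(t(s))|\le w(s)$.

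\smallskip
\noindent\textbf{Case 1: there are bad points.} Let $s_*$ be their supremum and let $t_*=t(s_*)$. A bad $s$ satisfies $(\xi_0+\xi(s))^4<Z(t(s))\le Z(t_*)$. Thus $s_*<2\sigma$, and
\[
Z(t_*)\ge\xi_*^4,\qquad\text{where }\xi_*=\xi_0+\xi(s_*).
\]
By right continuity, no point of $[s_*,2\sigma]$ is bad.

Take $\mu$ from Lemma \ref{lower}(ii) with $\xi=\xi_*$, and let $m$ be the number of elements of $\Lambda$ below $\mu$. Since $m\le\xi_*^3<Z(t_*)-1$, the function $g$ has $m$ zeros $z_1<\dots<z_m$ in the nonempty interval $(\tau,t_*)$.

We work in $V(\Lambda\cup\{\mu\})$, which has dimension $N+1$. Lemma \ref{cheb} on $[s_*,2\sigma]$ gives a function $T$, vanishing to order $m$ at $s_*$, and points $s_{m+1}<\dots<s_{N+1}$. By Lemma \ref{tail},
\[
|T|\le\beta:=|T_\mu|\,\Pi(\mu)e^{\mu s_*}\qquad\text{on }(-\infty,s_*].
\]
Since $s_*\le v(\xi_*)$ and $G_\Lambda$ vanishes on $\Lambda$,
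\[
\beta e^{\xi_0}\le|T_\mu G_\Lambda(\mu)|=\bigg|\int_{-\infty}^{2\sigma}\gamma_\Lambda T\bigg|\le c\beta+c\xi_0^{16}.
\]
We fix $\xi_0$ so large that this forces $\beta<1$.

Put $t_j=t(s_j)$ and $\bt=(z_1,\dots,z_m,t_{m+1},\dots,t_{N+1})$. Let $W\in V(\Lambda\cup\{\mu\})$ vanish at the points $z_i$ and satisfy $W(t_j)=(-1)^jw(s_j)$ for $j>m$. We compare $\bt$ with $\bs=(\zeta_1,\dots,\zeta_m,s_{m+1},\dots,s_{N+1})$, where the points $\zeta_1<\dots<\zeta_m<s_*$ lie within $t_*-z_m$ of $s_*$. By \eqref{e.ts}, Lemma \ref{spread} applies for each $j>m$, and $t_j-t_*\ge s_j-s_*$. Hence
\[
|W_\mu|e^{\mu t_*}=e^{\mu t_*}\sum_{j>m}w(s_j)\ell_{\mu,j}(\bt)\le e^{\mu s_*}\sum_{j>m}w(s_j)\ell_{\mu,j}(\bs).
\]
By \eqref{e.lag}, the last sum is the modulus of the $\mu$-th coefficient of the function that vanishes at the $\zeta_i$ and agrees with $T$ at the $s_j$. This function tends to $T$ as the $\zeta_i$ tend to $s_*$. Indeed, when the conditions at the $\zeta_i$ are written as divided differences, the linear system converges to the nonsingular Hermite system that determines $T$. We conclude that $|W_\mu|e^{\mu t_*}\le|T_\mu|e^{\mu s_*}$.

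The function $W$ has $N$ zeros, namely the $z_i$ and one between any two consecutive $t_j$. All of them lie to the right of $\tau$. Now \eqref{e.lag} and Lemma \ref{tail} give the contradiction
\[
1=|g(\tau)|\le|W(\tau)|\le|W_\mu|\,\Pi(\mu)e^{\mu t_*}\le\beta<1.
\]

\noindent\textbf{Case 2: there are no bad points.} Apply Lemma \ref{cheb} in $V(\Lambda)$, on $[-A,2\sigma]$ and with $m=0$, to get $T$ and $\bs=(s_1,\dots,s_N)$. Put $\beta=\max_\lambda|T_\lambda|e^{-\lambda A}$. Lemma \ref{tail} gives $|T|\le\beta$ on $(-\infty,-A]$. By Lemmas \ref{kernel} and \ref{lower}(i),
\[
|T_\lambda|e^{-c\lambda}\le\bigg|\int_{-\infty}^{2\sigma}\gamma_{\Lambda\setminus\{\lambda\}}T\bigg|\le c\beta+c\xi_0^{16},\qquad\lambda\in\Lambda.
\]
We fix $A$ so large that this forces $\beta<1$. With $t_j=t(s_j)$, it follows from \eqref{e.lag}, \eqref{e.ts} and Lemma \ref{spread} that
\[
|g_\lambda|\le\sum_jw(s_j)\ell_{\lambda,j}(\bt)\le e^{-\lambda A}\sum_jw(s_j)\ell_{\lambda,j}(\bs)=e^{-\lambda A}|T_\lambda|<1
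\]
for every $\lambda$. This contradicts the normalization of $g$.
\end{proof}

\begin{proof}[Proof of \eqref{e.b}]
Define $b>0$ by $\max_\lambda|g_\lambda|e^{\lambda b}=e^{6N}$. We claim first that
\begin{equation}\label{e.far}
|E(g)\cap[b,\infty)|\le1,
\end{equation}
and likewise for $\tilde g$. Otherwise this set contains nodes $t_1<\dots<t_N$ with gaps at least $1/N$, and $|g(t_j)|\le N^4$. For the nodes $s_j=(j-1)/N$, the numbers $\ell_{\lambda,j}(\bs)$ are the moduli of the coefficients of the polynomial
\[
\prod_{k\in\Lambda\setminus\{\lambda\}}\frac{X-e^{k/N}}{e^{\lambda/N}-e^{k/N}}.
\]
So \eqref{e.lag} and Lemma \ref{spread} give, for every $\lambda$,
\begin{align*}
|g_\lambda|e^{\lambda b}&\le N^4\prod_{k\in\Lambda\setminus\{\lambda\}}\frac{1+e^{k/N}}{|e^{\lambda/N}-e^{k/N}|}\\
&\le N^42^N\prod_{j\ge1}(1-e^{-j/N})^{-2}\le N^42^Ne^{\pi^2N/3}<e^{6N}.
\end{align*}
This contradiction proves \eqref{e.far}.

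For the range $t<b$, let $Q(z)=\sum g_\lambda z^\lambda$ and
\[
u(t,\theta)=\tfrac12\log\big(1+|Q(e^{t+i\theta})|^2\big),\qquad\phi(t)=\|u(t,\cdot)\|,
\]
the norm being that of $L^2(d\theta/2\pi)$. The function $u$ is smooth, nonnegative and subharmonic. Differentiating $\phi^2$ twice and integrating by parts, we get $\phi\phi''+\phi'^2\ge\|u_t\|^2+\|u_\theta\|^2$. Since $|\phi'|\le\|u_t\|$,
\begin{equation}\label{e.carl}
\phi\phi''\ge\|u_\theta\|^2.
\end{equation}
Thus $\phi$ is convex. It is positive and tends to $0$ at $-\infty$, so it is increasing.

By Cauchy's estimate and the Poisson inequality, $t\le\max_\theta u(t,\theta)\le c\phi(t+1)$ for $t\ge0$. Also $\phi(-1)\le1$. We can therefore fix an absolute $a\ge1$ for which $\phi(a)$ is as large as is needed below and, by convexity, $\phi'(a)\ge1/c$.

Let $\mathcal N(t)$ be the number of zeros of $Q$ in $|z|\le e^t$. Since $Q(0)=0$, it dominates the function $Z$ of both $g$ and $\tilde g$. Choose $z_0$ with $|z_0|=1$ and $|Q(z_0)|\ge1$. For $t\ge1$ and $0<\delta\le1$, apply the Poisson--Jensen formula at $z_0$ in the disc of radius $e^{t+\delta}$. The Poisson kernel is at most $c$, and the Green function is at least $\delta/c$ on $|z|\le e^t$. Hence $\mathcal N(t)\le c\phi(t+\delta)/\delta$.

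Let $Y$ be the union of the intervals $[\phi^{-1}(2^k)-2^{-k},\phi^{-1}(2^k)]$, $k\ge1$, so that $|Y|\le1$. Suppose that $t\ge a$, $t\notin Y$ and $2^{k-1}\le\phi(t)<2^k$. Taking $\delta=2^{-k}$ gives $\mathcal N(t)\le c\phi(t)^2$, and so $\log(2\mathcal N(t)^4)\le\sqrt{\phi(t)}$. For such $t$, the function $(u(t,\cdot)-\sqrt{\phi(t)})^+$ vanishes at $\theta=0$ if $t\in E(g)$, and at $\theta=\pi$ if $t\in E(\tilde g)$.

Put $\kappa=\one_{E(g)}+\one_{E(\tilde g)}$. Wirtinger's inequality, on one arc of length $2\pi$ or on two arcs of length $\pi$, yields
\[
\|u_\theta\|\ge\frac\kappa2\,\|(u-\sqrt\phi)^+\|\ge\frac\kappa2(\phi-\sqrt\phi).
\]
Together with \eqref{e.carl} this gives
\[
\kappa\le\frac{2\sqrt{\phi''}}{\sqrt\phi-1}\le\frac{\phi''}{\phi'}+\frac{\phi'}{(\sqrt\phi-1)^2}\qquad\text{on }[a,\infty)\setminus Y.
\]
The right side is nonnegative on all of $[a,\infty)$. If $b-1>a$, we integrate and use $\phi'(b-1)\le\phi(b)\le cN$ to obtain
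\[
\int_a^{b-1}\kappa\le\log\phi'(b-1)+\log\phi(b-1)+c\le2\log N+c.
\]
By \eqref{e.far}, the rest of $[0,\infty)$ contributes at most $c$ to $\int\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}
For a nonzero real polynomial $Q(r)=\sum_{\lambda\in\Lambda}q_\lambda r^\lambda$, put
\[
\rho(Q)=\min_\lambda(\lambda^2|q_\lambda|)^{-1/\lambda},\qquad f(t)=Q(\rho(Q)e^t).
\]
Then $g=f''$ satisfies $\max_\lambda|g_\lambda|=1$. Replacing $Q(r)$ by $Q(-r)$ leaves $\rho(Q)$ unchanged and turns $g$ into $\tilde g$.

\begin{lemma}\label{ray}
For every interval $I\subset\re$,
\[
\bigg|\int_I\big(e^{if(t)}-\one_{t<0}\big)dt\bigg|\le|E(g)\cap I|+c.
\]
\end{lemma}
\begin{proof}
The integral converges at $+\infty$ because $|f'|$ eventually increases to infinity. Since $\int_{-\infty}^0|f|\le\sum\lambda^{-3}$, we may assume $I\subset[0,\infty)$. The part of $I$ to the left of $\tau$ lies in $E(g)$, and there we use the trivial bound.

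On the interval $I_k=\{t\in I:t>\tau,\ Z(t)=k\}$ the function $f'$ is monotone. The part of $I_k$ where $|f'|\ge k^2$ consists of at most two intervals, and it contributes at most $c/k^2$ by van der Corput's lemma. On the remaining interval $\int|g|\le2k^2$. Since $|g|>k^4$ on $I_k\setminus E(g)$, that interval has length at most $|E(g)\cap I_k|+2/k^2$. Summing in $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $P(0)=0$ and $P\ne0$. For almost every $x'$ the polynomial $r\mapsto P(rx')$ is nonzero, and its radius $\rho$ is $e^{-U(x')}$, where
\[
U(x')=\max_{\lambda\in\Lambda}\frac1\lambda\log\big(\lambda^2|P_\lambda(x')|\big).
\]
Write $U_a=\max(U,a)$ and
\[
J_{\epsilon,R}(x')=\int_\epsilon^R\big(e^{iP(rx')}-\one_{r<e^{-U(x')}}\big)\frac{dr}r.
\]
In polar coordinates,
\begin{equation}\label{e.split}
I_{\epsilon,R}(P)=\int_{S^{n-1}}\Omega\,J_{\epsilon,R}+\int_{S^{n-1}}\Omega\,(U_{-\log\epsilon}-U_{-\log R}).
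\end{equation}
As $k\to\infty$ through the multiples of $2\prod_{\lambda\in\Lambda}\lambda$, the positive homogeneous polynomials
\[
H_k=e^{ka}|x|^k+\sum_\lambda(\lambda^2P_\lambda)^{k/\lambda}
\]
satisfy $\frac1k\log H_k\to U_a$ uniformly on the sphere. So the last integral in \eqref{e.split} has modulus at most $2[\Omega]$.

Lemmas \ref{log} and \ref{ray} give
\begin{equation}\label{e.J}
|J_{\epsilon,R}(x')|\le2\sigma+c,\qquad|J_{\epsilon,R}(x')|+|J_{\epsilon,R}(-x')|\le2\log N+c.
\end{equation}
By the first inequality, $|\int\Omega J_{\epsilon,R}|\le(2\sigma+c)\|\Omega\|_1$. By the second, since $\Omega^*$ is even, $|\int\Omega J_{\epsilon,R}|\le(\log N+c)\|\Omega^*\|_1$. As $\|\Omega^*\|_1\le2\|\Omega\|_1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernels}]
Let $H$ be homogeneous of degree $k$ and positive on the sphere. It is even, so $[\Omega]=[\Omega_e]$, and we may assume $n\geq2$.

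Put $h=\frac1{2k}\log(\max_{S^{n-1}}H/H)\ge0$. Corollary 2.3 of \cite{PP} states that $\int_{S^{n-1}}e^h\le c$. The first estimate follows from $\int\Omega=0$ and $|\Omega|h\le|\Omega|\log^+|\Omega|+e^h$.

For the second we use the following inequality from \cite{CW}, valid for convex bodies $D\subset\re^n$:
\[
|\{x\in D:|H(x)|\le e^{-ks}\textstyle\max_D|H|\}|\le cne^{-s}|D|.
\]
Let $\Delta$ be the whole sphere or a cap contained in a hemisphere, and take $D=\{rx':0\le r\le1,\ x'\in\Delta\}$. By homogeneity, the mean of $\frac1k\log(\max_\Delta H/H)$ over $\Delta$ is at most
\[
\int_0^\infty\min(1,cne^{-s})\,ds\le c\log(n+1).
\]
An atom is a function $\omega$ of mean zero with $|\omega|\le\one_\Delta/|\Delta|$ for some cap $\Delta$. A cap larger than a hemisphere can be replaced by the sphere at the cost of a factor $2$. Thus $[\omega]\le c\log(n+1)$ for every atom, as required.

If $n=2$, then $H$ is a product of positive definite quadratic forms. It suffices to treat $H(x)=|Lx|^2$ with $L$ symmetric and invertible. For almost every $y$, the even part of $\widehat K$ at $y$ is $-\int\Omega(x')\log|x'\cdot y|\,dx'$. Average this over $y=Ly'$, $y'\in S^1$. The mean of $\log|x'\cdot Ly'|$ is $\log|Lx'|-\log2$, so $|\int\Omega(x')\log|Lx'|\,dx'|\le\|\widehat K\|_\infty$.
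\end{proof}

\section{The one dimensional case and the sharpness of the constants}\label{s.sharp}
For $Q$ as in Section \ref{s.proof}, let
\[
J(Q)=\int_0^\infty\big(e^{iQ(r)}-\one_{r<\rho(Q)}\big)\frac{dr}r.
\]
This quantity is invariant under dilations of $r$, and $|J(Q)|\le2\sigma+c$. The next lemma shows that this bound is nearly attained, with any prescribed argument.

\begin{lemma}\label{example}
For every $\Lambda$ there is a real polynomial $F(r)=\sum_{\lambda\in\Lambda}b_\lambda r^\lambda$ such that, for all real $\theta\ne0$,
\[
\Rea\big(e^{-i\theta}J(\theta F)\big)\ge2\sigma-c_\theta,
\]
where $c_\theta$ depends only on $\theta$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is large. Take $b_\lambda=2e^{-2}/B_{\Lambda\setminus\{\lambda\}}(\lambda)$ and put $h(t)=F(e^t)$. By Lemma \ref{lower}(i), $|b_\lambda|\le e^{c\lambda}$. Comparing residues of rational functions that vanish at infinity, we find
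\[
\int_0^\infty h(2\sigma-u)e^{-zu}du=\sum_\lambda\frac{b_\lambda e^{2\sigma\lambda}}{z+\lambda}=\frac{1-e^{-2\sigma z}B_\Lambda(z)}z.
\]
The Laplace transform of $\one_{(0,2\sigma)}$ is $(1-e^{-2\sigma z})/z$. Moreover
\[
B_\Lambda(iy)=\exp\Big(2i\sum_\lambda\big(y/\lambda-\arctan(y/\lambda)\big)\Big),
\]
so that $|1-B_\Lambda(iy)|\le\min(2,c|y|^3)$. Plancherel's theorem now gives
\begin{equation}\label{e.L2}
\int_{-\infty}^{2\sigma}|h(t)-\one_{t>0}|^2dt=\frac1{2\pi}\int_\re\frac{|1-B_\Lambda(iy)|^2}{y^2}\,dy\le c.
\end{equation}
From this and the bound on $b_\lambda$ we get $\int_{-\infty}^0|h|\le c$.

Let $\rho=\rho(\theta F)$. The bound on $b_\lambda$ gives $\log\rho\ge-c_\theta$. By \eqref{e.L2}, $h(t)\ge\frac12$ for some $t\in[0,c]$, whereas $|\theta h(t)|\le2e^t/\rho$ for $t\le\log\rho$. Hence $|\log\rho|\le c_\theta$.

Split $J(\theta F)=J'+J''$ into the parts $r<e^{2\sigma}$ and $r>e^{2\sigma}$. By \eqref{e.L2},
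\[
\Rea(e^{-i\theta}J')\ge\int_0^{2\sigma}\cos\big(\theta(h(t)-1)\big)dt-c_\theta\ge2\sigma-c_\theta.
\]
Lemma \ref{ray} and \eqref{e.a} give $|J'|+|J''|\le2\sigma+c$. Therefore $|J''|\le c_\theta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
All the upper bounds are contained in Theorem \ref{main}. For $K(x)=1/x$, note that $\|\Omega\|_1=\|\Omega^*\|_1=2$ and $[\Omega]=0$.

Suppose that $\Lambda$ consists of odd integers. Then $P=\frac\pi2F$ is odd, and
\[
\bigg|p.v.\int_\re e^{iP(x)}\frac{dx}x\bigg|=2\,\big|\operatorname{Im}J(\tfrac\pi2F)\big|\ge4\sigma-c.
\]
For the odd integers up to $d$ we have $\sigma\ge\frac12\log d$, and for the first $N$ odd integers we have $\sigma\ge\frac12\log N$. This proves (i).

Let $n\ge2$. After a rotation, the hemisphere in (ii) or (iii) is $\Sigma=\{x_1'>0\}$. Fix $\eta>0$. By the theorems of Lusin and Weierstrass, there is a nonzero real polynomial $q$ on $\re^{n-1}$ such that $\theta(x)=q(x_2/x_1,\dots,x_n/x_1)$ satisfies
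\[
\bigg|\int_\Sigma e^{i\theta(x')}\Omega(x')\,dx'\bigg|\ge\int_\Sigma|\Omega|-\eta.
\]
Let $\Lambda$ run through a sequence with $\sigma\to\infty$. Let $F$ be given by Lemma \ref{example} for the set $\{\lambda\in\Lambda:\lambda\ge\deg q\}$, whose M\"untz sum is $\sigma-O_q(1)$. Then $P(x)=\theta(x)F(x_1)$ is a polynomial, and it belongs to $\PL$.

Write $J(x')$ for the limit of $J_{\epsilon,R}(x')$ as $\epsilon\to0$ and $R\to\infty$. By \eqref{e.split} and \eqref{e.J},
\[
M_\Lambda\ge\bigg|\int_{S^{n-1}}\Omega(x')J(x')\,dx'\bigg|-2[\Omega].
\]
For almost every $x'\in\Sigma$ we have $\theta(x')\ne0$ and $J(x')=J(\theta(x')F)$. Lemma \ref{example} and the bound $|J(x')|\le2\sigma+c$ then imply that $J(x')/\sigma\to2e^{i\theta(x')}$.

In (iii) the opposite hemisphere makes no contribution. In (ii) we have $\sigma=\log N+O(1)$, so the second inequality in \eqref{e.J} forces $J(-x')/\sigma\to0$ for almost every $x'\in\Sigma$. In both cases dominated convergence gives
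\[
\liminf\frac{M_\Lambda}\sigma\ge2\int_\Sigma|\Omega|-2\eta,
\]
and we let $\eta\to0$.
\end{proof}

\end{document}
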